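# QUANTUM MECHANICAL WORK AND THE SMALLEST POSSIBLE VIOLATION OF THE JARZYNSKI EQUALITY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Pinto Silva defined the quantum mechanical work of a force as the time integral of the mean symmetrized product of force and velocity. That definition fixes an average. Later authors obtained a distribution by measuring the associated operator projectively, but this violates the Jarzynski equality by a factor exponential in the size of the system. No-go theorems show that a measurement with the correct average in all states cannot avoid some violation. In the present work the smallest violation is determined. For any finite-level system, and for any number of interacting trapped particles driven by a bounded potential, a measurement is constructed that reproduces the mechanical work exactly in every state. It misses the Jarzynski equality by a factor of at most $18(1+\beta\Delta)$, where $\Delta$ is a standard deviation of the energy. For $n$ copies of any noncommuting finite-level process, the smallest factor allowed by Quantum Mechanics is proved to be of order $\sqrt n$. A second exact measurement, independent of the temperature, estimates the work per copy in a single run with a subexponential violation. As a case study, the square-root law is also proved for a forced oscillator.

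**Keywords:** Work. Quantum Thermodynamics. Jarzynski equality.

# 1 INTRODUCTION

Work connects Mechanics with Thermodynamics. Mechanics computes it from forces and velocities, and Thermodynamics restricts it through the first and second laws. For small systems work fluctuates, and the second law becomes a statement about probabilities. The identities of Bochkov and Kuzovlev [1] and Jarzynski [2] make this statement precise, and classically they hold for exactly the quantity that Mechanics calls work.

In Quantum Mechanics the two roles separate. Pinto Silva [3] carried the mechanical formula into the Heisenberg picture, proved a work-energy theorem for it, and checked its classical limit in the Caldirola-Kanai model. The underlying operator has since been studied as an observable [4–8]. Its statistics obey the first law but not the Jarzynski equality. Two-point energy measurements [9] have the opposite behavior, and the conflict cannot be removed entirely [10–12].

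## 1.1 Problem definition

According to Ref. [3], the work of a force $F$ on a particle with velocity operator $V$, prepared in a state $\tau$, is

$$\mathcal W_q=\mathrm{Tr}(\tau W),\qquad W=\int_0^{t_f}\tfrac12\{F_H,V_H\}\,dt, \tag{1.1}$$

where the subscript $H$ denotes the Heisenberg picture. Consider an apparatus whose outcome $w$ has mean (1.1) in every state. On a thermal state it gives

$$\big\langle e^{-\beta(w-\Delta F)}\big\rangle=e^{\Xi}, \tag{1.2}$$

where $\Delta F$ is the free energy difference. The Jarzynski equality is the case $\Xi=0$. How small can the *defect* $\Xi$ be made?

For $n$ independent copies of a noncommuting process, the projective measurement of $W$ has a defect proportional to $n$. The no-go results exclude a vanishing defect but do not give its growth with $n$. The main result obtained here is that the smallest defect is

$$\Xi_n^*=\tfrac12\ln n+O(1). \tag{1.3}$$

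The coefficient $\frac12$ is the same for all dimensions, temperatures and noncommuting processes. To the author's knowledge, neither a subextensive upper bound nor a growing lower bound was previously available.

Chapter 2 fixes the setting and reviews earlier approaches. The new measurements are defined in Chapter 3, where Eq. (1.3) is proved. A forced spring-block system is treated in Chapter 4, and Chapter 5 discusses the scope and limitations of the results.

# 2 THEORETICAL BACKGROUND

## 2.1 Classical perspective

A classical Hamiltonian system that starts in equilibrium satisfies Eq. (1.2) with $\Xi=0$ [1,2]. For any value of $\Xi$, Markov's inequality gives

$$\mathrm{Prob}(w\le\Delta F-\zeta)\le e^{\Xi-\beta\zeta}. \tag{2.1}$$

Thus $k_BT\,\Xi$ is the margin beyond which apparent violations of the second law are guaranteed to be exponentially rare.

## 2.2 Quantum mechanical work

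Let $H=\sum_iP_i^2/2m_i+\mathcal V(X)$ describe trapped, possibly interacting particles. An external potential $\varphi(X,t)$ exerts forces $F_i=-\partial_i\varphi$ on them. The Heisenberg equation gives $dH_H/dt=\sum_i\frac12\{F_i,V_i\}_H$, so the work operator (1.1) of the external forces is

$$W=U^\dagger HU-H=\varphi_H(0)-\varphi_H(t_f)+\int_0^{t_f}(\partial_t\varphi)_H\,dt,$$

where $U$ is the evolution operator. For smooth $\varphi$ that is bounded together with its first derivatives, $W$ is bounded.

Only the following structure is used in Chapter 3. The operator $H$ is self-adjoint and bounded below, with $Z=\mathrm{Tr}\,e^{-\beta H}<\infty$. The operator $W$ is self-adjoint and bounded, and $A=H+W$. This includes every finite-level process with a final Hamiltonian $H'$, for which $A=U^\dagger H'U$. Define

$$Z'=\mathrm{Tr}\,e^{-\beta A},\qquad \rho=\frac{e^{-\beta H}}{Z},\qquad \sigma=\frac{e^{-\beta A}}{Z'},\qquad \Delta F=-\frac1\beta\ln\frac{Z'}{Z}.$$

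The min-max principle gives $|\Delta F|\le\|W\|$. Also,

$$\beta(W-\Delta F)=\ln\rho-\ln\sigma. \tag{2.2}$$

The relative entropy is $D(\tau\|\rho)=\mathrm{Tr}\,\tau(\ln\tau-\ln\rho)$. For a one-copy operator $Y$, the sum of $Y$ over $n$ copies is written $Y^{(n)}$.

## 2.3 The spectral approach

The work operator goes back to Refs. [1,6], and its mechanical version was developed in Ref. [4]. The classical limit of its spectral distribution was treated in Ref. [5], and Ref. [8] derives the operator from an autonomous description of the driving. Elouard, Hovhannisyan and Rubino [7] analyzed the fluctuation relations of this distribution. Its defect is

$$\Xi_{\rm sp}=\ln\mathrm{Tr}\big(\rho\,e^{-\beta(W-\Delta F)}\big).$$

In finite dimension, the Golden-Thompson inequality and its equality case show that $\Xi_{\rm sp}>0$ exactly when $[H,W]\ne0$ [7,11].

For $n$ copies this defect is $n\Xi_{\rm sp}$. The corresponding loss in Eq. (2.1) is real. Cramér's theorem, applied at the mean of the distribution tilted by $e^{-\beta w}$, gives a $\zeta>0$ for which

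$$\mathrm{Prob}\big(w\le n(\Delta F-\zeta)\big)=e^{n\Xi_{\rm sp}-\beta n\zeta+o(n)}.$$

## 2.4 Other approaches

- The two-point measurement [9] has zero defect, but gives the wrong mean for states with energy coherence.
- Perarnau-Llobet et al. [10] proved that no measurement has the right mean in all states and the two-point statistics in incoherent states. They also studied collective measurements.
- Hovhannisyan and Imparato [11] proved that a state-independent scheme obeying the Jarzynski equality at all temperatures cannot have the right mean in all states.
- Rubino, Hovhannisyan and Skrzypczyk [12] showed that the right mean forces a nonnegative correction in Eq. (1.2), and constructed modified two-point schemes with that mean.

# 3 A NEW MEASUREMENT OF QUANTUM MECHANICAL WORK

## 3.1 Formal definition

**Definition 3.1.** A *meter* is a positive operator-valued measure $M$ on $\mathbb R$. It has *mean* $W_0$, a self-adjoint operator, if

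$$\int w\,\mathrm{Tr}[\tau M(dw)]=\mathrm{Tr}(\tau W_0)$$

for every state $\tau$ of finite mean energy, with both sides absolutely convergent. It is *exact* if $W_0=W$. Its *defect* is

$$\Xi(M)=\ln\int e^{-\beta(w-\Delta F)}\,\mathrm{Tr}[\rho M(dw)].$$

The infimum of the defect over exact meters is denoted $\Xi^*$.

A meter may be designed using $H$, $W$ and $\beta$. An exact meter must then reproduce Eq. (1.1) on all inputs, including coherent and entangled ones.

The first step shows that it suffices to find a meter that never overestimates the mean. Repairing a mean with rare outcomes is an idea taken from the modified two-point schemes of Ref. [12].

**Lemma 3.1.** *Let $M_0$ have mean $W_0\le W$. For $0<\epsilon<1$, set*

$$\eta=\frac{2\epsilon\|W\|}{1-\epsilon},\qquad R=W+\frac{1-\epsilon}{\epsilon}\,(W-W_0+\eta).$$

*With probability $1-\epsilon$, apply $M_0$ and subtract $\eta$ from its outcome. With probability $\epsilon$, measure $R$ projectively. The resulting meter $M$, called the completion of $M_0$, is exact, and at every temperature*

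$$e^{\Xi(M)}\le e^{\beta\eta}\,e^{\Xi(M_0)}+\epsilon .$$

*In particular, $\Xi^*\le\Xi(M_0)$.*

*Proof.* Since $W$ is bounded, $R$ is self-adjoint on the domain of $W_0$. The mean of $M$ is $(1-\epsilon)(W_0-\eta)+\epsilon R=W$. Moreover, $R\ge-\|W\|+2\|W\|\ge\Delta F$, so the second branch contributes at most $\epsilon$ to $e^{\Xi(M)}$. The last claim follows as $\epsilon\to0$. ∎

The new meter resolves the initial energy only to within $k_BT$. Let $\Delta_\sigma H$ be the standard deviation of $H$ in the state $\sigma$, assumed finite.

**Definition 3.2.** Let $J=\lceil\beta H\rceil=\sum_jj\,\Pi_j$, so that the finite-rank projectors $\Pi_j$ select energy shells. Put

$$\mu=\mathrm{Tr}(\sigma J),\qquad s=\beta\Delta_\sigma H+\tfrac12,\qquad g_j=(1+\pi s)\Big[1+\frac{(j-\mu)^2}{s^2}\Big],$$

and define

$$\Omega=\sum_jg_j\,\Pi_j\sigma\Pi_j,\qquad \beta(W_--\Delta F)=-\ln\Omega-J-\ln Z. \tag{3.1}$$

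The *shell meter* is the completion of the projective measurement of $W_-$.

The operator $\Omega$ comes from a weighted form of Hayashi's pinching inequality [13]. Rounding a spectrum before pinching is a standard tool in hypothesis testing [14].

## 3.2 Properties of the new measurement

**Theorem 3.1.** *The shell meter is exact, and*

$$\Xi^*\le\ln\big[2\pi e\,(1+\beta\Delta_\sigma H)\big].$$

*For sufficiently small $\epsilon$, the shell meter has $e^{\Xi}\le18(1+\beta\Delta_\sigma H)$. Hence, in the thermal state,*

$$\mathrm{Prob}(w\le\Delta F-\zeta)\le18\,(1+\beta\Delta_\sigma H)\,e^{-\beta\zeta}.$$

*Proof.* The sum over the integers of a nonnegative unimodal function is at most its maximum plus its integral. Therefore $\sum_j1/g_j\le1$. For any vector $\psi$, the Cauchy-Schwarz inequality then gives

$$\|\sigma^{1/2}\psi\|^2\le\Big(\sum_j\|\sigma^{1/2}\Pi_j\psi\|\Big)^2\le\sum_jg_j\|\sigma^{1/2}\Pi_j\psi\|^2 ,$$

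that is, $\sigma\le\Omega$.

Since $0\le J-\beta H\le1$, the standard deviation of $J$ in $\sigma$ is at most $s$. Thus

$$\mathrm{Tr}\,\Omega\le2(1+\pi s)\le2\pi(1+\beta\Delta_\sigma H). \tag{3.2}$$

Operator monotonicity of the logarithm yields, as quadratic forms,

$$-\ln\mathrm{Tr}\,\Omega\le-\ln\Omega\le-\ln\sigma=\beta A+\ln Z'.$$

The commuting operators $J$ and $-\ln\Omega$ therefore have absolutely convergent means in every state of finite energy. Combining the last inequality with $J\ge\beta H$ and Eq. (2.2) gives $W_-\le W$ on such states. The operator $W_-$ is a direct sum of Hermitian matrices, one for each shell. It is thus self-adjoint, and the vectors supported on finitely many shells form a core, so $W_-\le W$ holds on its whole domain.

Finally,

$$\mathrm{Tr}\big(\rho\,e^{-\beta(W_--\Delta F)}\big)=\mathrm{Tr}\big(e^{J-\beta H}\,\Omega\big)\le e\,\mathrm{Tr}\,\Omega .$$

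The claims follow from Eq. (3.2), Lemma 3.1, Eq. (2.1) and $2\pi e<18$. ∎

No assumption on the dimension or the interactions was made. One has $\beta\Delta_\sigma H\le\sqrt{C_V/k_B}+\beta\|W\|$, where $C_V$ is the heat capacity of the final equilibrium state. Whenever $C_V$ and $\|W\|$ are at most extensive, the defect is therefore at most logarithmic in the number of particles.

## 3.3 Optimality

A lower bound valid for all exact meters is now derived. For an operator $T$, define the time average

$$\mathcal E(T)=\int_{-\infty}^\infty\rho^{i\theta}\,T\,\rho^{-i\theta}\,\nu(\theta)\,d\theta,\qquad \nu(\theta)=\frac1{2\pi(\theta^2+\frac14)} .$$

The Fourier transform of the probability density $\nu$ is $e^{-|x|/2}$. Hence, if $\rho=\sum_ar_a|a\rangle\langle a|$,

$$\langle a|\mathcal E(T)|b\rangle=\frac{\min(r_a,r_b)}{\sqrt{r_ar_b}}\,\langle a|T|b\rangle. \tag{3.3}$$

The next proof combines a variational treatment of the logarithm, in the manner of Kosaki [15], with truncated eigenvectors like those used by Li [16]. It uses Eq. (2.2) but not the boundedness of $W$.

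**Lemma 3.2.** *Let $\tau$ be a state of finite rank and finite mean energy, and let $T$ be the projector onto its support. Every exact meter satisfies*

$$\Xi(M)\ge-\ln\|\mathcal E(T)\|-D(\tau\|\sigma)-1 .$$

*Proof.* Assume $\Xi(M)<\infty$, and let $x=c\,e^{-\beta(w-\Delta F)}$ with $c>0$. Fix $t>0$ and put $y=1+x/t$. For any vectors $\psi$ and $\phi$, the Cauchy-Schwarz and arithmetic-geometric mean inequalities give

$$2\,\mathrm{Re}\langle\psi|\phi\rangle\le\int y^{-1}\langle\psi|M(dw)|\psi\rangle+\int y\,\langle\phi|M(dw)|\phi\rangle .$$

Equivalently,

$$\int\frac t{t+x}\langle\psi|M(dw)|\psi\rangle\ge2\,\mathrm{Re}\langle\psi|\phi\rangle-\|\phi\|^2-\frac1t\int x\,\langle\phi|M(dw)|\phi\rangle. \tag{3.4}$$

Write $\tau=\sum_jp_j|j\rangle\langle j|$ with $p_j>0$, and put $\ell_{aj}=p_j/r_a$. In Eq. (3.4), choose

$$\psi=|j\rangle,\qquad \phi=\phi_{j,t}=\sum_{a:\ \ell_{aj}\le t}|a\rangle\langle a|j\rangle .$$

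The first two terms on the right then add up to $\sum_a|\langle a|j\rangle|^2\,\mathbf 1_{t\ge\ell_{aj}}$. Now use the identities

$$\ln x=\int_0^\infty\Big(\mathbf 1_{t\ge1}-\frac t{t+x}\Big)\frac{dt}t,\qquad \ln\ell=\int_0^\infty\big(\mathbf 1_{t\ge1}-\mathbf 1_{t\ge\ell}\big)\frac{dt}t. \tag{3.5}$$

The absolute integral of the first integrand is at most $|\ln x|+2\ln2$, so the integrations over $t$ and $w$ can be exchanged. Integrating Eq. (3.4) and summing over $j$ with weights $p_j$ gives

$$\int\ln x\;\mathrm{Tr}[\tau M(dw)]\le\sum_{a,j}p_j|\langle a|j\rangle|^2\ln\ell_{aj}+\int x\,\mathrm{Tr}[\Gamma M(dw)], \tag{3.6}$$

where

$$\Gamma=\sum_jp_j\int_0^\infty|\phi_{j,t}\rangle\langle\phi_{j,t}|\,\frac{dt}{t^2}.$$

The double sum in Eq. (3.6) is $D(\tau\|\rho)$. The matrix elements of $\Gamma$ are

$$\langle a|\Gamma|b\rangle=\sum_j\frac{p_j\langle a|j\rangle\langle j|b\rangle}{\max(\ell_{aj},\ell_{bj})}=\min(r_a,r_b)\,\langle a|T|b\rangle .$$

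By Eq. (3.3), $\Gamma=\rho^{1/2}\mathcal E(T)\rho^{1/2}\le\|\mathcal E(T)\|\,\rho$.

By exactness and Eq. (2.2), the left side of Eq. (3.6) equals $\ln c+D(\tau\|\rho)-D(\tau\|\sigma)$. Therefore

$$\ln c-D(\tau\|\sigma)\le c\,\|\mathcal E(T)\|\,e^{\Xi(M)} .$$

Choosing $c$ so that the right side equals one proves the lemma. ∎

The defect is thus large whenever a substantial part of $\sigma$ lies in a subspace that the free evolution quickly moves away from itself. Such a subspace exists for many copies of any noncommuting process. The construction is given in Appendix A.

**Lemma 3.3.** *Let $H$ and $W$ act on $\mathbb C^d$, with $[H,W]\neq0$. There are a constant $K$ and, for every $n$, a projector $T$ commuting with $\sigma^{\otimes n}$ such that*

$$\mathrm{Tr}(\sigma^{\otimes n}T)\ge\tfrac12,\qquad\|\mathcal E(T)\|\le K/\sqrt n .$$

*Here $\mathcal E$ is formed with $\rho^{\otimes n}$, and $K$ does not depend on $n$.*

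**Theorem 3.2.** *Let $H$ and $W$ act on $\mathbb C^d$, with $[H,W]\ne0$. Let $\Xi_n^*$ be the infimum of the defect over exact meters for $(H^{(n)},W^{(n)})$. Then, for all $n\ge1$,*

$$\tfrac12\ln n-\ln(2eK)\ \le\ \Xi_n^*\ \le\ \tfrac12\ln n+\ln\big[2\pi e(1+\beta\Delta_\sigma H)\big].$$

*Proof.* The standard deviation of $H^{(n)}$ in $\sigma^{\otimes n}$ is $\sqrt n\,\Delta_\sigma H$, so Theorem 3.1 gives the upper bound.

For the lower bound, take $T$ from Lemma 3.3. Set $q=\mathrm{Tr}(\sigma^{\otimes n}T)$ and $\tau=\sigma^{\otimes n}T/q$. This state has support projector $T$, and $D(\tau\|\sigma^{\otimes n})=-\ln q\le\ln2$. Lemma 3.2 completes the proof. ∎

The $\frac12\ln n$ can be read as the logarithm of the number of distinguishable time translates of $\sigma^{\otimes n}$ within a time of order $\beta\hbar$. The same scaling is familiar from the asymmetry of many copies of a phase reference [17].

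For a single finite system the optimum also has an exact expression. Let $D_M(\tau\|\rho)$ be the measured relative entropy, the largest classical relative entropy between the outcome distributions of one measurement on $\tau$ and on $\rho$. Berta, Fawzi and Tomamichel [18] proved that

$$D_M(\tau\|\rho)=\sup_{G>0}\big[\mathrm{Tr}(\tau\ln G)+1-\mathrm{Tr}(\rho G)\big]. \tag{3.7}$$

**Theorem 3.3.** *In finite dimension,*

$$\Xi^*=\max_\tau\big[D(\tau\|\rho)-D_M(\tau\|\rho)-D(\tau\|\sigma)\big].$$

*Proof.* Put $B=\ln\sigma-\ln\rho$. Given an exact meter of finite defect, let $x=e^{-\beta(w-\Delta F)}$ and $G=\int x\,M(dw)$. Taking $\phi=(1+G/t)^{-1}\psi$ in Eq. (3.4) and using Eq. (3.5) gives the operator Jensen inequality

$$\ln G\ge\int\ln x\,M(dw)=B.$$

Conversely, if $\ln G\ge B$, then Lemma 3.1 applies to the projective measurement of $\Delta F-\beta^{-1}\ln G$. Hence

$$\Xi^*=\inf_{\ln G\ge B}\ln\mathrm{Tr}(\rho G)=\inf_{G>0}\max_\tau\big[\mathrm{Tr}(\rho G)-1+\mathrm{Tr}\,\tau(B-\ln G)\big].$$

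The second equality holds because, after optimizing over the scale of $G$, both sides become the infimum of $\ln\mathrm{Tr}(\rho G)+\lambda_{\max}(B-\ln G)$.

The bracket is convex in $G$ and linear in $\tau$, and the set of states is compact. Sion's minimax theorem allows the two optimizations to be exchanged. Equation (3.7) and $\mathrm{Tr}(\tau B)=D(\tau\|\rho)-D(\tau\|\sigma)$ give the result. ∎

## 3.4 Thermodynamical point of view

The shell meter is tuned to one temperature, and in coherent states much of its mean may come from rare, large outcomes. For a macroscopic sample one also wants the outcome of a single run to be close to the work (1.1). Both drawbacks can be removed while keeping the defect subextensive.

Let $H$ and $A$ act on $\mathbb C^d$ with $d\geq2$, and put $r=2\max(\|H\|,\|A\|)$.

**Theorem 3.4.** *Let $k$ be an integer with $1\le k\le n/2$, let $0<\epsilon\le\frac12$, and put $\delta=\sqrt{2\ln n/k}$. There is an exact meter for $W^{(n)}$, independent of the temperature, with the following properties.*

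(i) *For every $\beta>0$,*

$$\Xi\le\tfrac12d^2\ln n+\beta r\,(2k+1+4\epsilon n).$$

(ii) *For every input $\tau^{\otimes n}$,*

$$\mathrm{Prob}\Big(\Big|\frac wn-\mathrm{Tr}(\tau W)\Big|>4r(\delta+\epsilon)\Big)\le\epsilon+5n^{-4}.$$

(iii) *All outcomes satisfy $|w|\le nr\,(4+2\delta/\epsilon)$.*

The proof uses two standard results.

- *Schur-Weyl duality.* One has $(\mathbb C^d)^{\otimes N}=\bigoplus_\lambda\mathcal U_\lambda\otimes\mathcal S_\lambda$. Every $Y^{(N)}$ preserves the blocks and acts trivially on the factors $\mathcal S_\lambda$. Moreover, $\dim\mathcal U_\lambda\le(N+1)^{d(d-1)/2}$ [19].
- *Hoeffding's inequality* [20]. The mean of $k$ samples from an interval of length $r$ exceeds its expectation by $ru$ with probability at most $e^{-2ku^2}$. This holds for sampling with or without replacement.

Combining a block measurement with an estimate from a small subsample follows an idea of Hayashi in quantum estimation [21].

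*Proof.* Put $N=n-k$. Choose $k$ copies uniformly at random, measure $A$ on each, and let $x$ be the average result. On the other copies, jointly measure the block $\lambda$ and $h=H^{(N)}/N$. Let $e_\lambda$ be the least eigenvalue of $y=A^{(N)}/N$ in block $\lambda$. Define $M_0$ by the outcome

$$w_0=n\big[\max(x-r\delta,\ e_\lambda)-h\big]-r .$$

*Mean.* For a fixed choice of copies, the operators $x$, $y$ and $e_\lambda$ commute, and $e_\lambda\le y$. Hence

$$x-r\delta\ \le\ \max(x-r\delta,e_\lambda)\ \le\ y+r\,\mathbf 1_{x-y>r\delta}. \tag{3.8}$$

Averaged over the choice of copies, $x$ and $y$ become $A^{(n)}/n$, and $h$ becomes $H^{(n)}/n$.

The indicator in Eq. (3.8) is diagonal in the product eigenbasis of $A$. Fix a basis vector, and let $z$ be the mean of its $n$ eigenvalues. Since $x-y=(n/N)(x-z)$, the event $x-y>r\delta$ requires $x-z>r\delta/2$. Its probability over the choice of copies is at most $e^{-k\delta^2/2}=1/n$. The mean $W_0$ of $M_0$ therefore obeys the operator inequalities

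$$0\le W^{(n)}-W_0\le r(n\delta+1). \tag{3.9}$$

Let $M$ be the completion of $M_0$. It is exact by Lemma 3.1, and its shift satisfies $\eta\le4\epsilon nr$.

*Defect.* The eigenvalue $e_\lambda$ has multiplicity at least $\dim\mathcal S_\lambda$. Consequently, in the thermal state,

$$\big\langle e^{-\beta N(e_\lambda-h)}\big\rangle=Z^{-N}\sum_\lambda\dim\mathcal U_\lambda\,\dim\mathcal S_\lambda\;e^{-\beta Ne_\lambda}\le n^{d(d-1)/2}\,e^{-\beta N\Delta F}.$$

Also, $w_0\ge N(e_\lambda-h)-kr-r$ and $|\Delta F|\le r$. Thus

$$e^{\Xi(M_0)}\le n^{d(d-1)/2}e^{\beta r(2k+1)}.$$

Lemma 3.1 and $n^{d/2}\ge2$ give (i).

*Accuracy.* Consider the input $\tau^{\otimes n}$. Each of the events $|x-\mathrm{Tr}\,\tau A|>r\delta$ and $|h-\mathrm{Tr}\,\tau H|>r\delta$ has probability at most $2n^{-4}$. Since $e_\lambda\le y$ and these operators commute, the event $e_\lambda>\mathrm{Tr}\,\tau A+r\delta$ has probability at most $n^{-4}$. Outside these events and the branch of probability $\epsilon$, the error is at most $r(3\delta+1/n+4\epsilon)$. As $\delta\ge1/n$, this proves (ii).

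*Range.* In the first branch, $|w|\le nr+r+\eta\le4nr$. In the second, Eq. (3.9) gives $0\le R\le3nr+r(n\delta+1)/\epsilon$. This proves (iii). ∎

Two choices of parameters are of interest for large $n$:

- With $k=\lceil\ln^2n\rceil$ and $\epsilon=1/n$, the defect is $O(\ln^2n)$ at every temperature, and $w/n$ converges in probability to $\mathcal W_q$.
- With $k=\lceil n^{2/3}\rceil$ and $\epsilon=\delta$, all outcomes are $O(n)$, the convergence holds in mean square, and the defect is $O(n^{2/3}\sqrt{\ln n})$.

In both cases the first law is exact for every $n$, while the defect per copy vanishes in the thermodynamic limit.

# 4 CASE STUDY: A FORCED SPRING-BLOCK SYSTEM

Let $H=P^2/2m+m\omega^2X^2/2$, and let a continuous force $f(t)$ push the block during $[0,t_f]$. The work of this force is considered, so that $\Delta F=0$.

## 4.1 Classical system

The work is an affine function of the initial position and momentum. In equilibrium it is therefore Gaussian. Its mean is

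$$\mathcal W_c=\frac1{2m}\Big|\int_0^{t_f}f(t)\,e^{i\omega t}dt\Big|^2,$$

and its variance is $2\mathcal W_c/\beta$. The defect vanishes, as expected.

## 4.2 Quantum system

Let $\hat a$ be the annihilation operator, and put

$$\kappa=\beta\hbar\omega,\qquad \alpha=\frac{i}{\sqrt{2m\hbar\omega}}\int_0^{t_f}f(t)e^{i\omega t}dt.$$

The Heisenberg equation gives $\hat a_H(t_f)=e^{-i\omega t_f}(\hat a+\alpha)$, and hence

$$W=\int_0^{t_f}f\,V_H\,dt=\hbar\omega\big(|\alpha|^2+\alpha\,\hat a^\dagger+\alpha^*\hat a\big).$$

The thermal mean is $\hbar\omega|\alpha|^2=\mathcal W_c$. In the terminology of Ref. [3], it is entirely centroid work. The spectral distribution is Gaussian with variance $\hbar\omega\,\mathcal W_c\coth(\kappa/2)$, so

$$\Xi_{\rm sp}=\beta\mathcal W_c\Big(\frac\kappa2\coth\frac\kappa2-1\Big). \tag{4.1}$$

This vanishes as $\hbar\to0$, but at fixed $\kappa$ it is proportional to the work done.

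**Theorem 4.1.** *For the forced oscillator,*

$$\frac{1-e^{-\kappa}}e\,\tanh\Big(\frac\kappa4\Big)\,|\alpha|\ \le\ e^{\Xi^*}\le\ 2\sinh\Big(\frac\kappa2\Big)\Big(1+\frac1\kappa+2|\alpha|\sqrt{\frac\pi\kappa}\Big).$$

*In particular, at fixed $\kappa$ and as $\mathcal W_c\to\infty$,*

$$\Xi^*=\tfrac12\ln\frac{\mathcal W_c}{\hbar\omega}+O(1).$$

*Proof.* Let $\psi_l$ be the components of a finite-energy vector in the number basis. Then

$$|\langle\alpha\hat a^\dagger+\alpha^*\hat a\rangle|\le2|\alpha|\sum_l\sqrt{l+1}\,|\psi_l\psi_{l+1}|\le|\alpha|\sum_l\big(\sqrt l+\sqrt{l+1}\big)|\psi_l|^2 .$$

Since $\sqrt l+\sqrt{l+1}\le2\sqrt{l+1/2}$, it follows that

$$W\ge W_-:=\hbar\omega\Big(|\alpha|^2-2|\alpha|\sqrt{\hat a^\dagger\hat a+\tfrac12}\Big).$$

Here $W$ is unbounded, so the completion is slightly modified. With probability $1-\epsilon$, measure $W_-/(1-\epsilon)$. With probability $\epsilon$, measure the Friedrichs extension of the nonnegative operator $(W-W_-)/\epsilon$, defined initially on the vectors of finite energy. This meter is exact, and its second branch contributes at most $\epsilon$ to $e^{\Xi}$. Letting $\epsilon\to0$, dominated convergence gives

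$$e^{\Xi^*}\le\mathrm{Tr}\big(\rho\,e^{-\beta W_-}\big)=2\sinh\Big(\frac\kappa2\Big)\sum_{l\ge0}e^{-\kappa\left(\sqrt{l+1/2}-|\alpha|\right)^2}.$$

The summand is unimodal, so the sum is at most

$$1+\int_0^\infty2u\,e^{-\kappa(u-|\alpha|)^2}du\le1+\frac1\kappa+2|\alpha|\sqrt{\frac\pi\kappa}.$$

This proves the upper bound.

For the lower bound, assume $\alpha\neq0$ and apply Lemma 3.2 to the coherent state $\tau=T=|{-\alpha}\rangle\langle-\alpha|$. It is the ground state of $A$, so $D(\tau\|\sigma)=-\ln(1-e^{-\kappa})$. Its number distribution $P_l$ is Poissonian. Fourier inversion and $1-\cos\theta\ge2\theta^2/\pi^2$ give

$$P_l\le\frac1{2\pi}\int_{-\pi}^\pi e^{-|\alpha|^2(1-\cos\theta)}d\theta\le\frac1{|\alpha|}.$$

By Eq. (3.3),

$$|\langle l|\mathcal E(T)|l'\rangle|=\sqrt{P_lP_{l'}}\,e^{-\kappa|l-l'|/2}.$$

Bounding the norm by the largest absolute row sum gives $\|\mathcal E(T)\|\le\coth(\kappa/4)/|\alpha|$. The lower bound follows. ∎

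The linear growth in Eq. (4.1) is therefore a property of the projective measurement. The mechanical definition of work itself forces only logarithmic growth.

# 5 FINAL REMARKS

The aim of this work was to extend the mean value defined in Ref. [3] to a measurable distribution that is as close to the Jarzynski equality as Quantum Mechanics permits. The following was established.

i. An exact meter with defect at most $\ln[18(1+\beta\Delta_\sigma H)]$ exists for every bounded work operator, regardless of dimension and interactions.

ii. For $n$ copies of a noncommuting finite-level process, the optimal defect is $\frac12\ln n+O(1)$, whereas the spectral approach gives $n\Xi_{\rm sp}$.

iii. For a single finite system, the optimal defect has an exact entropic expression.

iv. A temperature-independent exact meter estimates the work per copy in one run and has a vanishing defect per copy.

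v. For the forced oscillator, the optimal defect is $\frac12\ln(\mathcal W_c/\hbar\omega)+O(1)$.

The improvement has a cost. The new meters are collective, and they generally do not give a sharp value on eigenstates of $W$. They therefore lie outside the conditions that single out the spectral measurement (see Sec. II of Ref. [7]). Their variance can also be much larger than the spectral one.

Several questions are left for future work:

i. the value of the constant term in Eq. (1.3);

ii. a matching lower bound for interacting many-body systems, for which Lemma 3.2 is available;

iii. the optimal trade-off between the defect and the variance of an exact meter.

# APPENDIX A: PROOF OF LEMMA 3.3

## A.1 The projector

Write $\sigma=\sum_us_u|u\rangle\langle u|$, and define

$$E_{uv}=(|u\rangle\langle v|)^{(n)}-n\,s_u\delta_{uv},\qquad \mathcal N=\frac1n\sum_{u,v}E_{uv}^\dagger E_{uv}.$$

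One has $\sigma^{\otimes n}E_{uv}=(s_u/s_v)E_{uv}\,\sigma^{\otimes n}$ and $E_{uv}^\dagger=E_{vu}$. Hence $\mathcal N$ commutes with $\sigma^{\otimes n}$.

Each $E_{uv}$ is a sum of $n$ one-copy terms of zero mean. Therefore $\mathrm{Tr}(\sigma^{\otimes n}E_{uv}^\dagger E_{uv})\le ns_v$, and $\mathrm{Tr}(\sigma^{\otimes n}\mathcal N)\le d$.

Let $T$ be the spectral projector onto $\mathcal N\le2d$. It commutes with $\sigma^{\otimes n}$, and Markov's inequality gives $\mathrm{Tr}(\sigma^{\otimes n}T)\ge\frac12$.

## A.2 Localization

Let $Y$ be a Hermitian one-copy operator with Hilbert-Schmidt norm $\|Y\|_2=1$. Then

$$Y^{(n)}-n\,\mathrm{Tr}(\sigma Y)=\sum_{u,v}Y_{uv}E_{uv}.$$

For $\psi$ in the range of $T$, the Cauchy-Schwarz inequality gives

$$\big\|\big(Y^{(n)}-n\,\mathrm{Tr}\,\sigma Y\big)\psi\big\|^2\le\sum_{u,v}\|E_{uv}\psi\|^2\le2dn\,\|\psi\|^2 .$$

Put $Q=1+(Y^{(n)}-n\,\mathrm{Tr}\,\sigma Y)^2/n$. The last estimate says that $\|Q^{1/2}T\|^2\le1+2d$. Equivalently, $Q^{1/2}TQ^{1/2}\le1+2d$, so

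$$T\le(1+2d)\,Q^{-1}. \tag{A.1}$$

## A.3 Time average

Since $[H,W]\ne0$, the Hermitian operator $i[\ln\rho,\sigma]$ is nonzero. Write it as $\gamma S$, with $\gamma>0$ and $\|S\|_2=1$. The function

$$\chi(\theta)=\mathrm{Tr}\big(\rho^{i\theta}\sigma\rho^{-i\theta}S\big)$$

has $\chi'(0)=\gamma$. Choose $\theta_0>0$, independent of $n$, such that $\chi'\ge\gamma/2$ on $[0,\theta_0]$.

Apply Eq. (A.1) with $Y=\rho^{-i\theta}S\rho^{i\theta}$, and conjugate by $(\rho^{\otimes n})^{i\theta}$. This gives

$$T_\theta:=(\rho^{\otimes n})^{i\theta}\,T\,(\rho^{\otimes n})^{-i\theta}\le(1+2d)\Big[1+n\big(S^{(n)}/n-\chi(\theta)\big)^2\Big]^{-1}.$$

For all $\theta$, the right side is a function of the same operator $S^{(n)}$. For every real $x$,

$$\int_0^{\theta_0}\frac{d\theta}{1+n\,(x-\chi(\theta))^2}\le\frac2\gamma\int_{-\infty}^\infty\frac{d\chi}{1+n(x-\chi)^2}=\frac{2\pi}{\gamma\sqrt n}.$$

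Hence

$$\Big\|\int_0^{\theta_0}T_\theta\,d\theta\Big\|\le\frac{2\pi(1+2d)}{\gamma\sqrt n}.$$

By unitary invariance, the same bound holds on every interval $[j\theta_0,(j+1)\theta_0]$ with $j\in\mathbb Z$. The maxima of $\nu$ over these intervals sum to at most $2\nu(0)+1/\theta_0$. Since $T_\theta\ge0$ and $\nu(0)=2/\pi$, it follows that

$$\|\mathcal E(T)\|\le\frac K{\sqrt n},\qquad K=\frac{2\pi(1+2d)}\gamma\Big(\frac4\pi+\frac1{\theta_0}\Big).$$

This completes the proof. ∎
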